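\documentclass[smallextended]{svjour3}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\ko}{\mathcal{K}}
\newcommand{\po}{\mathcal{P}}

\begin{document}

\title{Finite extensions of polytopes with an odd Schl\"afli entry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\maketitle

\begin{abstract}
For every odd $q\ge 7$, we determine which regular polytopes are the vertex-figure of a regular polytope with $q$-gonal 2-faces, and we show that the finite ones have a finite extension of this kind.
Together with the known even case, this solves the extension problem with a prescribed Schl\"afli entry for all $q\ge 6$.
The construction also gives finite chiral extensions with any prescribed entry $q\ge7$.
\end{abstract}

\section{Introduction}

An abstract polytope is regular if its automorphism group is transitive on flags.
It is chiral if there are two flag orbits and adjacent flags always lie in different ones.
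(We refer to \cite{arp,sw} for the basic theory.)

We call a polytope a \emph{$q$-extension} of $\ko$ if its vertex-figures are isomorphic to $\ko$ and its 2-faces are $q$-gons.
Dually, one prescribes the facets and the last entry of the Schl\"afli symbol.
The extension problem asks for which $q$ a regular polytope $\ko$ has a regular $q$-extension, and whether this can be chosen finite when $\ko$ is finite.
In the 1980s Danzer (\cite{danzer}) gave a construction with $q=4$, and Schulte (\cite{schulte}) gave one with $q=6$.
Pellicer (\cite{pellicer}) proved that every even $q$ is possible for every $\ko$.
Odd entries behave differently: Hartley (\cite{hartley}) showed that the hemi-cubes are not the facets of any regular polytope with odd last entry.
To our knowledge, no criterion was known for any odd $q$.

Here we show that for odd $q\ge7$ there is a single obstruction, which does not depend on $q$.
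A regular $q$-extension exists if and only if the reflection of $\ko$ in an edge fixes every face that contains both ends of that edge.
The extension can then be chosen finite if $\ko$ is finite.
The case $q=3$, and the case $q=5$ when the graph of $\ko$ has triangles, are not settled.

A chiral polytope with regular vertex-figures has a chiral $\infty$-extension (\cite{free}), and if it is finite it has a finite chiral $q$-extension for some $q$ (\cite{cp}).
We prove that every $q\ge7$ can be prescribed when the polytope is a lattice, and in somewhat greater generality.

Our construction resembles the method of Bracho, Hubard and Pellicer \cite{bhp}.
They obtain polytopes by choosing the two-coloured cycles of an edge-coloured graph as 2-faces, as in \cite{colour}.
Their polytopes of types $\{8,3,3\}$ and $\{4,3,3\}$ have the same vertex-figure, and the second arises from the first by identifying opposite points in every 2-face.
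We begin with a coloured graph whose 2-faces are $2q$-gons and make the same identification.
To see that nothing else collapses we use a polygonal complex like those of \cite{bb,haglund}, and we obtain finite quotients from theorems of Wise and Agol.

\section{A complex of $q$-gons}

In this section we build the complex that controls the identification.

A \emph{triangle of groups} consists of three vertex groups, three edge groups and a face group $C$.
Each edge group contains $C$ and is embedded in its two vertex groups.
The embeddings agree on $C$, and the two edge groups in each vertex group intersect in $C$.
Let $V$ be a vertex group with edge groups $V_1$ and $V_2$.
Its \emph{link} is the bipartite graph on the cosets of $V_1$ and $V_2$ in $V$, with one edge from $gV_1$ to $gV_2$ for each coset $gC$.
We use three known results.

\begin{enumerate}
\item[(I)] (Gersten and Stallings \cite{stallings}; see \cite[II.12.28]{bh}.)
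Suppose that the three links have girths at least $2k$, $2l$ and $2m$, where $1/k+1/l+1/m<1$.
Then the vertex groups embed in the direct limit $G$.
Moreover, $G$ acts on a CAT$(-1)$ complex of hyperbolic triangles with angles $\pi/k$, $\pi/l$ and $\pi/m$.
One triangle is a strict fundamental domain, and the stabilisers and links are the given ones.

\item[(II)] (Wise \cite{wise}.)
Let $X$ be a simply connected, locally finite polygonal complex that satisfies $C'(1/6)$, or $C'(1/4)$ and $T(4)$.
A hyperbolic group that acts properly and cocompactly on $X$ also acts properly and cocompactly on a CAT$(0)$ cube complex.
(The walls of \cite{wise} depend only on $X$, so the action need not be free.)

\item[(III)] (Agol \cite{agol}, with \cite{hw}.)
A hyperbolic group that acts properly and cocompactly on a CAT$(0)$ cube complex is virtually a subgroup of a right-angled Artin group.
In particular, it is residually finite.
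\end{enumerate}

Here $C'(\lambda)$ means that a path common to two polygons is shorter than $\lambda$ times the perimeter of each of them.
The condition $T(4)$ means that no vertex link contains a triangle.

Consider a triangle of groups with vertex groups $A$, $E$ and $D$.
Denote the edge groups by $B$ (between $A$ and $E$), $M$ (between $A$ and $D$) and $N$ (between $E$ and $D$).
We call it a \emph{$q$-triangle} if it has the following properties:
\begin{enumerate}
\item[(a)] $C$ has index 2 in $M$ and in $N$, and $B$ has index 2 in $E$;
\item[(b)] $B\cap aBa^{-1}=C$ for $a\in M\setminus C$;
\item[(c)] $C$ is normal in $D$, and $D/C$ is a dihedral group of order $2q$ generated by $M/C$ and $N/C$.
\end{enumerate}

Fix $a\in M\setminus C$.
Let $\Lambda$ be the graph with vertex set $A/B$ and edge set $A/M$, in which $gM$ joins $gB$ to $gaB$.
It has no loops, since $a\notin B$.
By (b), the stabiliser in $A$ of the pair $\{B,aB\}$ is $C\cup aC=M$, so it has no multiple edges either.

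\begin{proposition}\label{triangle}
Let $G$ be the direct limit of a $q$-triangle.
Suppose that $q\ge7$, or that $q=5$ and $\Lambda$ has no triangles.
Then $A$, $E$ and $D$ embed in $G$.
If they are finite, then they embed in a finite quotient of $G$.
\end{proposition}

\begin{proof}
The link of $A$ is $\Lambda$ with every edge subdivided.
Its girth is therefore at least 6, and at least 8 if $\Lambda$ has no triangles.
The link of $E$ is a simple bipartite graph, so its girth is at least 4.
By (c), the link of $D$ is a cycle of length $2q$.
We have $\frac13+\frac12+\frac1q<1$ for $q\ge7$, and $\frac14+\frac12+\frac15<1$.
Hence (I) applies.
It gives the first claim and a CAT$(-1)$ complex $X$.

We now regard $X$ as a complex of $q$-gons.
By (a), each vertex of type $E$ has exactly two neighbours of type $A$, and we view it as the midpoint of an edge between them.
The $2q$ triangles around a vertex of type $D$ form a $q$-gon, whose vertices have type $A$.
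In this polygonal complex every vertex link is $\Lambda$.
Two polygons with two consecutive edges in common would give a multiple edge of $\Lambda$.
Thus a path common to two polygons has length at most 1.
It follows that $X$ satisfies $C'(1/6)$ when $q\ge7$.
In the other case it satisfies $C'(1/4)$ and $T(4)$.

Suppose that the vertex groups are finite.
Then $X$ is locally finite and the action of $G$ is proper and cocompact, so $G$ is hyperbolic.
By (II) and (III), $G$ is residually finite.
Hence it has a finite quotient in which all the non-trivial elements of $A$, $E$ and $D$ survive.
\qed
\end{proof}

\section{Regular polytopes with $q$-gonal faces}

Let $\ko$ be a regular $n$-polytope, with $n\ge2$ and base flag $K_0<\dots<K_{n-1}$.
To leave room for a new generator we write its group as $\Gamma=\langle\rho_1,\dots,\rho_n\rangle$, where $\rho_i$ moves $K_{i-1}$ and fixes the other base faces.
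Groups act on the left.
We put
$$v=K_0,\qquad e=K_1,\qquad r=\rho_1,\qquad w=rv,$$
so that $v$ and $w$ are the ends of $e$.
The condition of the introduction is the following.
\begin{equation}\tag{$*$}
\text{Every face of $\ko$ that contains both $v$ and $w$ is fixed by $r$.}
\end{equation}

Note that $r$ always fixes the faces that contain $e$.
Indeed, they are images of the base faces $K_i$, $i\ge1$, under $\langle\rho_3,\dots,\rho_n\rangle$, and this group commutes with $r$.
We say that $\ko$ is \emph{chordless} if every face that contains both ends of an edge contains the edge.
Thus chordless regular polytopes satisfy $(*)$, and these include all regular polytopes that are lattices.

Chords are not always an obstacle.
As observed in \cite{bhp}, opposite vertices of a facet of $\{4,3,3\}/2$ are joined by an edge.
However, the faces of this polytope are the components of the subgraphs with a given set of colours, and $r$ preserves every colour.
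Hence $(*)$ holds.
On the other hand, the toroid $\{3,6\}_{(1,1)}$ has three edges between $v$ and $w$, and $r$ interchanges two of them, so $(*)$ fails.

We now construct the group of the extension.
In the spirit of Danzer's construction, we introduce an involution $t_F$ for each proper face $F$ of $\ko$.
Let $T$ be the elementary abelian 2-group with basis $\{t_F\}$, on which $\Gamma$ acts by permuting the faces.
For a face $H$, let $T_H$ be the subgroup generated by the $t_F$ with $F\ge H$, and let $\Gamma_H$ be the stabiliser of $H$.
Define
$$A=T\rtimes\Gamma,\qquad B=T_v\rtimes\Gamma_v,\qquad C=B\cap rBr=(T_v\cap T_w)\rtimes(\Gamma_v\cap\Gamma_w).$$

We use the cosets of $B$ in $A$ as colours, and call two colours adjacent if they have the form $gB$ and $grB$.
Let $W$ be the Coxeter group with one generator $s_\lambda$ for each colour $\lambda$, and with the relations $(s_\lambda s_\mu)^q=1$ for adjacent colours.
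Its Cayley graph is an edge-coloured graph in which any two adjacent colours form cycles of length $2q$.
The group $W\rtimes A$ acts on this graph.
If $s$ is the generator of colour $B$, then $sr$ rotates one of these cycles by one step, and $(sr)^q$ sends each of its points to the opposite one.
Identifying opposite points on all the cycles therefore leads to the group
$$G=\langle A,\ s\mid s^2=1,\ sb=bs\ \text{ for all } b\in B,\ (sr)^q=1\rangle.$$

\begin{theorem}\label{regular}
Let $\ko$ be a regular polytope and let $q\ge7$ be odd.
Then $\ko$ has a regular $q$-extension if and only if it satisfies $(*)$.
If $\ko$ is finite and satisfies $(*)$, then it has a finite regular $q$-extension.
The same statements hold for $q=5$ if the graph of $\ko$ has no triangles.
\end{theorem}

\begin{proof}
We first show that $(*)$ is necessary, for every odd $q$.
Let $\po$ be a regular $q$-extension of $\ko$, with group $\langle\rho_0,\rho_1,\dots,\rho_n\rangle$.
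We identify $\ko$ with the vertex-figure at the base vertex, so that $v$ is the base edge of $\po$.
Every face above $v$ is the image of a base face of positive rank in $\po$ under $\langle\rho_2,\dots,\rho_n\rangle$.
Hence $\rho_0$ fixes every face above $v$, and $r\rho_0r$ fixes every face above $w$.
Since $\rho_0r$ has odd order, $r$ belongs to $\langle\rho_0,r\rho_0r\rangle$.
Thus $r$ fixes every face above both $v$ and $w$.

Now assume $(*)$.
We claim that $r$ centralises $C$.
For $T_v\cap T_w$ this is precisely $(*)$.
Let $g\in\Gamma_v\cap\Gamma_w$.
For $i\ge1$, both $K_i$ and $gK_i$ contain $v$ and $w$, so $r$ fixes them and $rgrK_i=gK_i$.
Also $rgrv=v=gv$.
Hence $rgr$ and $g$ agree on the base flag, and so they are equal.
This proves the claim.

Let $\Delta=\langle r,s\mid r^2=s^2=(sr)^q=1\rangle$, and put
$$E=B\times\langle s\rangle,\qquad D=C\times\Delta,\qquad M=C\times\langle r\rangle,\qquad N=C\times\langle s\rangle.$$
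By the claim, and because $r\notin B$, the group $M$ is a subgroup of $A$ that meets $B$ in $C$.
We obtain a triangle of groups whose direct limit is $G$.
Properties (a) and (c) are clear, and (b) is the definition of $C$.

The group $A$ acts on $\ko$ through $\Gamma$.
The map $gB\mapsto gv$ sends adjacent vertices of $\Lambda$ to the two ends of an edge of $\ko$.
Hence $\Lambda$ has no triangles if the graph of $\ko$ has none.
In all cases of the theorem, Proposition~\ref{triangle} then gives a quotient of $G$ in which $A$ and $D$ embed.
This quotient is $G$ itself if $\ko$ is infinite, and it can be chosen finite if $\ko$ is finite.
We work in it from now on.

Put $\rho_0=s$.
This is an involution that commutes with $\rho_2,\dots,\rho_n$, and $\rho_0\rho_1$ has order $q$.
It remains to check the intersection property for $\langle\rho_0,\dots,\rho_n\rangle$.
Since $\Gamma$ is a string C-group, by the dual of \cite[Proposition 2E16(b)]{arp} it is enough to show that
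$$\Gamma\cap\langle\rho_0,\dots,\rho_j\rangle=\langle\rho_1,\dots,\rho_j\rangle\qquad(0\le j\le n-1).$$

Let $j\le i\le n-1$.
The generators $\rho_1,\dots,\rho_j$ fix $K_i$, so they commute with $t_{K_i}$.
So does $\rho_0$, because $t_{K_i}\in B$.
Thus any $g\in\Gamma\cap\langle\rho_0,\dots,\rho_j\rangle$ commutes with $t_{K_i}$.
But $gt_{K_i}g^{-1}=t_{gK_i}$, and $A$ is embedded, so $gK_i=K_i$.
Hence $g$ fixes $K_j,\dots,K_{n-1}$, which means that $g\in\langle\rho_1,\dots,\rho_j\rangle$.

It follows that $\langle\rho_0,\dots,\rho_n\rangle$ is a string C-group.
Its polytope has vertex-figure $\ko$ and $q$-gonal 2-faces, and it is finite if $\ko$ is finite.
\qed
\end{proof}

Before leaving regular polytopes, we note that $(*)$ is not sufficient for $q=3$.
The hemi-icosahedron is chordless.
The group of a regular 3-extension of it would be a quotient of $[3,3,5]$ in which the central inversion $z$ of $[3,5]$ is trivial.
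Now $-1\in[3,3,5]$, the element $-z$ is a reflection, and all reflections of $[3,3,5]$ are conjugate.
Thus all reflections have the same image in such a quotient, and its order is at most 2.

\section{Finite chiral polytopes with $q$-gonal faces}

The complex of Section 2 does not require the reflections $r$ and $s$ to be automorphisms.
We now apply it to a finite chordless chiral $n$-polytope $\ko$, with $n\ge3$, and to any integer $q\ge7$.
We assume that the vertex-figures of $\ko$ are regular.
This is necessary for a chiral extension to exist, since the edge-figures of a chiral polytope are regular (see \cite{sw}).

We keep the notation $K_i$, $v$, $w$, $e$, $T$, $T_H$ and $\Gamma_H$.
The group of $\ko$ is $\Gamma=\langle\sigma_2,\dots,\sigma_n\rangle$, where the distinguished rotation $\sigma_i$ fixes every base face other than $K_{i-2}$ and $K_{i-1}$.
Let $L=\langle\rho_2,\dots,\rho_n\rangle$ be the full automorphism group of the vertex-figure at $v$.
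It acts on the faces above $v$, and so on $T_v$.
Its rotation subgroup $L^+$ has index 2 and equals $\Gamma_v$, with $\sigma_i=\rho_{i-1}\rho_i$ for $i\ge3$.
We write $\varepsilon(g)=0$ for $g\in L^+$ and $\varepsilon(g)=1$ for the other elements of $L$.

The subgroup $R=\langle\rho_3,\dots,\rho_n\rangle$ is the automorphism group of the section of $\ko$ above $e$.
Put $R^+=R\cap L^+$.
A flag of this section extends to exactly one flag of $\ko$ in the orbit of the base flag.
Hence every $g\in R$ is induced by a unique $\tilde g\in\Gamma_e$, and $g\mapsto\tilde g$ is an isomorphism.
We have $\tilde g=g$ for $g\in R^+$.
The other elements $\tilde g$ interchange $v$ and $w$, and $\tilde\rho_3=\sigma_2\sigma_3$.

Let $U=T_e\rtimes R$, and extend $\varepsilon$ to $U$ by $\varepsilon(T_e)=0$.
Let $\Delta=\langle r,s\rangle$ be the dihedral group of order $2q$, with $\varepsilon=0$ on its rotations and $\varepsilon=1$ on its reflections.
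Define
$$A=T\rtimes\Gamma,\qquad E=T_v\rtimes L,\qquad D=\{(u,\delta)\in U\times\Delta\mid\varepsilon(u)=\varepsilon(\delta)\},$$
$$B=T_v\rtimes L^+,\qquad C=T_e\rtimes R^+.$$
The edge groups $M$ and $N$ are copies of $U$.
We embed $M$ in $A$ by $tg\mapsto t\tilde g$, and in $D$ by $u\mapsto(u,r^{\varepsilon(u)})$.
We embed $N$ in $E$ by inclusion, and in $D$ by $u\mapsto(u,s^{\varepsilon(u)})$.
These maps agree on $C$, and in each vertex group the two edge groups meet in $C$.

Properties (a) and (c) are immediate, with $D/C\cong\Delta$.
Since $\ko$ is chordless, we have $T_v\cap T_w=T_e$, and $e$ is the only edge between $v$ and $w$.
Hence $\Gamma_v\cap\Gamma_w=R^+$, and (b) follows.
By Proposition~\ref{triangle}, the groups $A$, $E$ and $D$ embed in a finite quotient of the direct limit, and we work in this quotient.

Let $\sigma_1=(1,sr)\in D$, which has order $q$.
We can write $\sigma_1=(\rho_3,s)(\rho_3,r)$.
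The first factor is $\rho_3\in E$, and the second is $\sigma_2\sigma_3\in A$.
Since $(\sigma_2\sigma_3)^2=1$, we obtain
$$\sigma_1\sigma_2=\rho_3\,\sigma_2\sigma_3\sigma_2=\rho_3\sigma_3^{-1}=\rho_2 .$$
Consequently $\sigma_1\sigma_2\cdots\sigma_j=\rho_j$ for $2\le j\le n$.
Thus $(\sigma_i\cdots\sigma_j)^2=1$ whenever $1\le i<j\le n$.

By the dual of \cite[Lemma 10]{sw}, the intersection property for $\langle\sigma_1,\dots,\sigma_n\rangle$ reduces to
$$\Gamma\cap\langle\sigma_1,\dots,\sigma_j\rangle=\langle\sigma_2,\dots,\sigma_j\rangle\qquad(1\le j\le n-1).$$
Let $j\le i\le n-1$.
The rotations $\sigma_2,\dots,\sigma_j$ fix $K_i$, so they commute with $t_{K_i}$.
So does $\sigma_1$, because it centralises $T_e$ in $D$.
As in the proof of Theorem~\ref{regular}, an element of the left-hand side therefore fixes $K_j,\dots,K_{n-1}$.
The stabiliser of these faces in $\Gamma$ is $\langle\sigma_2,\dots,\sigma_j\rangle$, as required.

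By \cite[Theorem 1]{sw}, $\langle\sigma_1,\dots,\sigma_n\rangle$ is the rotation group of a finite $(n+1)$-polytope that is chiral or directly regular.
It has $q$-gonal 2-faces and vertex-figure $\ko$.
Since $\ko$ is not regular, neither is this polytope.
This proves our last result.

\begin{theorem}
Let $\ko$ be a finite chiral polytope with regular vertex-figures.
If $\ko$ is chordless, and in particular if it is a lattice, then it has a finite chiral $q$-extension for every $q\ge7$.
\end{theorem}

\begin{thebibliography}{99}

\bibitem{agol}
I. Agol.
The virtual Haken conjecture (with an appendix by I. Agol, D. Groves and J. Manning).
{\em Documenta Mathematica.}
Volume 18, 2013, Pages 1045--1087.

\bibitem{colour}
G. Araujo-Pardo, I. Hubard, D. Oliveros, E. Schulte.
Colorful polytopes and graphs.
{\em Israel Journal of Mathematics.}
Volume 195, 2013, Pages 647--675.

\bibitem{bb}
W. Ballmann, M. Brin.
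Polygonal complexes and combinatorial group theory.
{\em Geometriae Dedicata.}
Volume 50, 1994, Pages 165--191.

\bibitem{bhp}
J. Bracho, I. Hubard, D. Pellicer.
A finite chiral 4-polytope in $\mathbb{R}^4$.
{\em Discrete and Computational Geometry.}
Volume 52, 2014, Pages 799--805.

\bibitem{bh}
M.R. Bridson, A. Haefliger.
{\em Metric Spaces of Non-Positive Curvature}.
Springer, 1999.

\bibitem{cp}
G. Cunningham, D. Pellicer.
Chiral extensions of chiral polytopes.
{\em Discrete Mathematics.}
Volume 330, 2014, Pages 51--60.

\bibitem{danzer}
L. Danzer.
Regular incidence-complexes and dimensionally unbounded sequences of such, I.
{\em Annals of Discrete Mathematics.}
Volume 20, 1984, Pages 115--127.

\bibitem{haglund}
F. Haglund.
Les poly\`edres de Gromov.
{\em Comptes Rendus de l'Acad\'emie des Sciences, S\'erie I.}
Volume 313, 1991, Pages 603--606.

\bibitem{hw}
F. Haglund, D.T. Wise.
Special cube complexes.
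{\em Geometric and Functional Analysis.}
Volume 17, 2008, Pages 1551--1620.

\bibitem{hartley}
M.I. Hartley.
Locally projective polytopes of type $\{4,3,\dots,3,p\}$.
{\em Journal of Algebra.}
Volume 290, 2005, Pages 322--336.

\bibitem{arp}
P. McMullen, E. Schulte.
{\em Abstract Regular Polytopes}.
Cambridge University Press, 2002.

\bibitem{pellicer}
D. Pellicer.
Extensions of regular polytopes with preassigned Schl\"afli symbol.
{\em Journal of Combinatorial Theory, Series A.}
Volume 116, 2009, Pages 303--313.

\bibitem{schulte}
E. Schulte.
On arranging regular incidence-complexes as faces of higher-dimensional ones.
{\em European Journal of Combinatorics.}
Volume 4, 1983, Pages 375--384.

\bibitem{sw}
E. Schulte, A.I. Weiss.
Chiral polytopes.
In {\em Applied Geometry and Discrete Mathematics}, DIMACS Series, Volume 4, 1991, Pages 493--516.

\bibitem{free}
E. Schulte, A.I. Weiss.
Free extensions of chiral polytopes.
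{\em Canadian Journal of Mathematics.}
Volume 47, 1995, Pages 641--654.

\bibitem{stallings}
J.R. Stallings.
Non-positively curved triangles of groups.
In {\em Group Theory from a Geometrical Viewpoint}, World Scientific, 1991, Pages 491--503.

\bibitem{wise}
D.T. Wise.
Cubulating small cancellation groups.
{\em Geometric and Functional Analysis.}
Volume 14, 2004, Pages 150--214.

\end{thebibliography}
\end{document}
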